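# Proof of the strong monogamy conjecture for four qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Coffman–Kundu–Wootters residual of every pure four-qubit state is at least the sum of the three-tangles involving the focus qubit, each raised to the power 3/2. This settles the four-qubit conjecture of Regula, Di Martino, Lee and Adesso, and it follows from a stronger, homogeneous inequality. We also show that the alternative inequality of Regula, Osterloh and Adesso, based on the convex roof of the $q$-th root of the three-tangle, fails for every $q\ge2$. Finally, we find the sharp bound on the sum of the three-tangles in terms of the one-tangle.

## I. Introduction

A qubit can share only a limited amount of entanglement with its partners. Coffman, Kundu and Wootters (CKW) [1] made this quantitative for pure states of three qubits:
$$\tau^{(1)}_{1|23}=\tau^{(2)}_{1|2}+\tau^{(2)}_{1|3}+\tau^{(3)}_{1|2|3}.$$
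Here $\tau^{(1)}=4\det\rho_1$ is the one-tangle, $\tau^{(2)}_{1|j}=C_j^2$ is the squared concurrence of qubits 1 and $j$, and $\tau^{(3)}$ is the three-tangle. Osborne and Verstraete [2] proved $\tau^{(1)}\ge\sum_jC_j^2$ for any number of qubits. Their inequality contains no multipartite terms.

Regula, Di Martino, Lee and Adesso [3] conjectured that such terms can be added. For four qubits, their *strong monogamy* conjecture is
$$\tau^{(1)}_{1|234}\ \ge\ \sum_{j=2}^4\tau^{(2)}_{1|j}+\sum_{2\le j<k\le4}\big[\tau^{(3)}_{1|j|k}\big]^{\mu/2},\qquad \mu=3. \tag{1}$$
Regula, Osterloh and Adesso [4] showed that the unweighted choice $\mu=2$ fails. They gave numerical support for two repairs. The first is Eq. (1) with $\mu=3$. The second, which they favored, keeps the three-tangles unweighted but changes their convex roof.

Later analytical work has given weaker constraints. Sharma and Sharma reported an inequality in which the three-tangles enter with weight $1/2$ [5], and they related the tangles to polynomial invariants [6]. In 2026, Dong, Song, Ye, Wang and Adesso [7] proved that the *largest* of the three-tangles can be added to the CKW inequality. They list Eq. (1) as unproven.

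In this paper we decide both proposals of Ref. [4]: the first is true and the second is false. We then study the best linear weight for the three-tangles and discuss larger systems. All arguments are analytical.

## II. Strong monogamy inequalities

As in Refs. [3,4], the three-tangle of a mixed state is the case $q=2$ of
$$\tau^{(3)}_{[q]}(\rho)=\Big[\min_{\{p_i,\psi_i\}}\sum_ip_i\,\tau^{(3)}(\psi_i)^{1/q}\Big]^q, \tag{2}$$
where the minimum is over pure-state decompositions of $\rho$. For a pure four-qubit state, let $t_l$ be the three-tangle left after tracing out qubit $l\in\{2,3,4\}$. Let
$$R=\tau^{(1)}_{1|234}-C_2^2-C_3^2-C_4^2$$
be the CKW residual.

**Theorem 1.** Every pure four-qubit state satisfies
$$R\ \ge\ F:=\frac12\sum_{2\le k<l\le4}\sqrt{t_k^2+t_l^2}\ \ge\ \Big(\sum_l t_l^{3/2}\Big)^{2/3}\ \ge\ \sum_lt_l^{3/2}. \tag{3}$$
In particular, Eq. (1) holds for every $\mu\ge3$.

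Note that $F\ge(t_2+t_3+t_4)/\sqrt2$. Also $F\ge\max_lt_l$, strictly so whenever two of the $t_l$ are nonzero. For the tangles (2) with $q=2$, Theorem 1 therefore strengthens the four-qubit bound of Ref. [7]. (That reference states its bound for the roof $q=1$.)

We express all the tangles through symmetric $4\times4$ matrices. Write $\psi_{abcd}$ for the amplitudes and put
$$\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad J=\varepsilon\otimes\varepsilon,\quad \varphi_{2c+d}=\sum_{a,b}\psi_{abcd}|ab\rangle,\quad Q_{mn}=\varphi_m^TJ\varphi_n ,$$
with $m,n\in\{0,1,2,3\}$. This defines $Q=Q^{(2)}$. Permuting qubits 2, 3, 4 gives $Q^{(3)}$ and $Q^{(4)}$. If $\lambda_1\ge\dots\ge\lambda_4$ are the singular values of $Q$, then [8]
$$C_2=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}.$$
We use the Hilbert–Schmidt norm $\|Q\|$ and the abbreviations
$$H=Q_{03}-Q_{12},\qquad\beta=Q_{03}+Q_{12}.$$
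Here $H$ is the degree-two invariant of four qubits [9].

For $e=(u,v)\in\mathbb C^2$, consider the unnormalized vector $u\psi_{\cdot\cdot\cdot0}+v\psi_{\cdot\cdot\cdot1}$ of qubits 1, 2, 3. Its three-tangle polynomial [1] has modulus $|f(e)|$, where
$$f(u,v)=4\big[(Q_{00}u^2+2Q_{01}uv+Q_{11}v^2)(Q_{22}u^2+2Q_{23}uv+Q_{33}v^2)-(Q_{02}u^2+\beta uv+Q_{13}v^2)^2\big].$$
The decompositions of $\rho_{123}$ are given by the families $\{e_i\}$ with $\sum_ie_ie_i^\dagger=\mathbb 1$ [10]. Hence
$$\sqrt{t_4}=\min_{\{e_i\}}\sum_i|f(e_i)|^{1/2}. \tag{4}$$
The coefficients of $u^4$, $u^2v^2$ and $v^4$ in $f/4$ are, respectively,
$$A=Q_{00}Q_{22}-Q_{02}^2,$$
$$G=Q_{00}Q_{33}+Q_{11}Q_{22}+4Q_{01}Q_{23}-2Q_{02}Q_{13}-\beta^2,$$
$$Z=Q_{11}Q_{33}-Q_{13}^2 .$$
Exchanging the indices 1 and 2 of $Q$ gives the quartic $f'$ that determines $t_3$, with coefficients $A',G',Z'$.

### A. Violations of the unweighted inequality

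Let $\omega=e^{2\pi i/3}$, and take $g,a,b>0$ with $g^2+3a^2+3b^2=1$. Define
$$|\Psi\rangle=g|0000\rangle+a\big(|0011\rangle+\omega|0101\rangle+\omega^2|0110\rangle\big)+b\big(|1100\rangle+\omega|1010\rangle+\omega^2|1001\rangle\big). \tag{5}$$
A cyclic permutation of qubits 2, 3, 4 multiplies both brackets by the same phase, which local phase gates undo. So the three concurrences agree, and so do the three three-tangles.

Up to symmetry, the nonzero entries of $Q$ are
$$Q_{00}=2gb,\qquad Q_{03}=Q_{12}=ab,\qquad Q_{11}=Q_{22}=-2ab .$$
Thus $H=0$, and the singular values are $b(\sqrt{g^2+a^2}\pm g)$, $3ab$ and $ab$.

The quartic is $f=-16gab^2u^4$. Since $\sum_i|u_i|^2=1$, every decomposition gives the same value in Eq. (4). This is the one-root property of Ref. [11], also used in Ref. [4]. We obtain
$$\tau^{(1)}=12b^2(g^2+3a^2),\qquad C_j=2b\max\{0,g-2a\},\qquad t_l=16gab^2. \tag{6}$$

Let $\Psi_*$ be the state with $g^2=1/4$, $a^2=1/12$ and $b^2=1/6$. It has
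$$\tau^{(1)}=R=1,\qquad t_l=\frac{2}{3\sqrt3}. \tag{7}$$
Hence $R-\sum_lt_l=1-2/\sqrt3\approx-0.155$. The largest violation reported in Ref. [4] is about $-0.097$. Equation (7) also shows that Eq. (1) can hold for all states only if
$$\mu\ge\frac{2\ln3}{\ln(3\sqrt3/2)}\approx2.30. \tag{8}$$

### B. Rescaling the three-tangles: proof of Theorem 1

We start with two identities. Equivalent forms of both appear in Ref. [6], and we include a short derivation. Define
$$E(Q)=\tfrac13\big[(\operatorname{Tr}JQ)^2-\operatorname{Tr}(JQJQ)\big].$$
In components,
$$E=H^2-\tfrac13\beta^2-\tfrac23(Q_{00}Q_{33}+Q_{11}Q_{22})+\tfrac43(Q_{01}Q_{23}+Q_{02}Q_{13}).$$

**Lemma 1.** The three matrices $Q^{(j)}$ have the same $H$, and
$$\sum_j\|Q^{(j)}\|^2=\tau^{(1)}+2|H|^2,\qquad \sum_jE(Q^{(j)})=2H^2. \tag{9}$$

*Proof.* Write $\psi=|0\rangle\chi_0+|1\rangle\chi_1$ and $P=\chi_0\otimes\chi_1-\chi_1\otimes\chi_0$. Regard $P$ as a vector in $(\mathbb C^2\otimes\mathbb C^2)^{\otimes3}$, with one factor for each of the qubits 2, 3, 4. Let $\Pi_j$ project factor $j$ onto the singlet $(|01\rangle-|10\rangle)/\sqrt2$. Since $P$ is antisymmetric, each of its components contains one or three singlets. Therefore
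$$\sum_j\Pi_jP=P+2\,\Pi_2\Pi_3\Pi_4P. \tag{10}$$

Contracting $P$ with the singlet in factor $j$ gives $Q^{(j)}/\sqrt2$. Contracting with all three singlets gives $H/\sqrt2$, so $H=\chi_0^T\varepsilon^{\otimes3}\chi_1$ for each $j$. Since $\|P\|^2=\tau^{(1)}/2$, the Hermitian product of Eq. (10) with $P$ gives the first identity.

Now pair Eq. (10) with $P$ using the bilinear form $J^{\otimes3}$. The matrix $J$ fixes the singlet and commutes with its projector, and $P^TJ^{\otimes3}P=2H^2$. This gives $\sum_j\operatorname{Tr}(JQ^{(j)}JQ^{(j)})=6H^2$. As $\operatorname{Tr}JQ^{(j)}=2H$, the second identity follows. ∎

Setting $\delta_j=\|Q^{(j)}\|^2-C_j^2$, we have
$$R=\delta_2+\delta_3+\delta_4-2|H|^2. \tag{11}$$
The combination $\frac12\sqrt{t_k^2+t_l^2}$ already arises in the bounds of Ref. [6] on the spectrum of $Q^{(j)}$. The difficulty is the negative term in Eq. (11). We will show that each $\delta_j$ exceeds this combination by at least $|E(Q^{(j)})|$. By Eq. (9), these excesses absorb $2|H|^2$.

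For this we need an upper bound on the convex roof. We use decompositions into zeros of $f$ and one further state, as in Refs. [12,13], in a specially chosen basis.

**Lemma 2.** Let $f=\sum_{k=0}^4c_ku^{4-k}v^k$ attain its maximal modulus on the unit sphere at $(1,0)$. Let $\sqrt t$ be the minimum in Eq. (4). Then at least one of the following holds:
$$\text{(i)}\ \ t\le\tfrac13|c_0|,\qquad\qquad\text{(ii)}\ \ t\le|c_0|-\tfrac13|c_2|-\tfrac12|c_4| .$$
In both cases $t\le|c_0|-\frac13|c_2|$.

*Proof.* We may assume $f\ne0$ and $c_0=1$, so that $|f(1,z)|\le(1+|z|^2)^2$. Expanding at $z=0$ gives $c_1=0$ and $|c_2|\le2$. Maximality gives $|c_4|\le1$. Cauchy's estimate on the circle $|z|^2=3$ gives $|c_3|^2\le256/27$.

Factor $f=\prod_{i=1}^4(u-\zeta_iv)$ and put $s=\frac14\sum_i|\zeta_i|^2$. We have $\sum_i\zeta_i=0$, $\sum_i\zeta_i^2=-2c_2$ and $\prod_i\zeta_i=c_4$. Hence $|c_2|\le2s$ and $|c_4|\le s^2$. The vectors $e_i=\frac12(\zeta_i,1)$ are zeros of $f$, and
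$$\sum_ie_ie_i^\dagger=\operatorname{diag}(s,1).$$

If $s\le1$, complete this family with $\sqrt{1-s}\,(1,0)$. Then $t\le(1-s)^2$. For $s\le\frac12$ this is at most $1-\frac23s-\frac12s^2$, which gives (ii). For $\frac12<s\le1$ it gives (i).

If $s>1$, use the vectors $e_i/\sqrt s$ together with $\sqrt{1-1/s}\,(0,1)$. Then $t\le(1-1/s)^2|c_4|$. To bound $s$, observe that the $\zeta_i$ are the eigenvalues of the rescaled companion matrix
$$\begin{pmatrix}0&-c_2/\sqrt3&-c_3/\sqrt6&-c_4/\sqrt3\\ \sqrt3&0&0&0\\0&\sqrt2&0&0\\0&0&1/\sqrt2&0\end{pmatrix}.$$
By Schur's inequality, $\sum_i|\zeta_i|^2$ is at most its squared Hilbert–Schmidt norm:
$$4s\le\tfrac{11}2+\tfrac43+\tfrac{128}{81}+\tfrac13<9 .$$
Thus $t\le25/81$, and (i) holds.

The last assertion follows from $|c_2|\le2$. ∎

The next lemma brings in the concurrence. Call a linear combination of $2\times2$ minors of $Q$ a *minor form*.

**Lemma 3.** Let $\Phi=\sum_r\alpha_r|M_r|$, with real $\alpha_r$ and minor forms $M_r$. Suppose that

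(a) $\Phi(Q)\le\|Q\|^2$ for all complex symmetric $4\times4$ matrices $Q$;

(b) $\sum_r|\alpha_r|\,|M_r(xx^T+yy^T)|\le2$ for all orthonormal $x,y\in\mathbb C^4$.

Then $\Phi(Q)\le\|Q\|^2-C^2$, where $C=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$. If all $\alpha_r\ge0$, then (b) follows from (a).

*Proof.* We may assume $C>0$. Take a Takagi decomposition $Q=\sum_i\lambda_ix_ix_i^T$ with orthonormal $x_i$. A minor form is quadratic and vanishes on matrices of rank one, so
$$M_r(Q)=\sum_{i<k}\lambda_i\lambda_k\,M_r(x_ix_i^T+x_kx_k^T).$$
Put $\sigma=\lambda_2+\lambda_3+\lambda_4$ and $\tilde Q=Q-Cx_1x_1^T$. Then
$$M_r(Q)-M_r(\tilde Q)=C\sum_{k\ge2}\lambda_kM_r(x_1x_1^T+x_kx_k^T).$$
Using (b), then (a), and finally $\lambda_1=\sigma+C$, we get
$$\Phi(Q)\le\Phi(\tilde Q)+2C\sigma\le\|\tilde Q\|^2+2C\sigma=\|Q\|^2-C^2 .$$
The last assertion holds because $\|xx^T+yy^T\|^2=2$. ∎

**Lemma 4.** For $\{j,k,l\}=\{2,3,4\}$,
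$$\delta_j\ge|E(Q^{(j)})|+\tfrac12\sqrt{t_k^2+t_l^2}. \tag{12}$$

*Proof.* Take $j=2$. An $SU(2)$ rotation of qubit 4 rotates the argument of $f$ and leaves $f'$ unchanged. For qubit 3 the roles are reversed. Neither rotation changes $H$, $E$, $\delta_2$ or the tangles. We may therefore choose bases in which Lemma 2 applies to both quartics:
$$t_4\le4|A|-\tfrac43|G|,\qquad t_3\le4|A'|-\tfrac43|G'|. \tag{13}$$

Fix $w,w'\ge0$ with $w^2+w'^2=1$, and set
$$\theta=\tfrac12(1+w-w'),\qquad\theta'=\tfrac12(1-w+w').$$
These numbers are nonnegative and sum to one. Since $w+w'\ge1$, we have $\theta\le w$ and $\theta'\le w'$. Moreover,
$$\theta^2=\tfrac12(1+w)(1-w')\le1-w',$$
and likewise $\theta'^2\le1-w$.

Substituting the expressions for $E$, $G$ and $G'$ gives
$$N:=E+\tfrac23(\theta G+\theta'G')=4\theta(Q_{01}Q_{23}-Q_{03}Q_{12})+4\theta'(Q_{02}Q_{13}-Q_{03}Q_{12}).$$
So $N$ is a minor form, as are $A$ and $A'$. For every symmetric $Q$,
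$$\begin{aligned}
2|Q_{00}|\big(w|Q_{22}|+w'|Q_{11}|\big)&\le|Q_{00}|^2+|Q_{11}|^2+|Q_{22}|^2,\\
2w'|Q_{01}|^2+4\theta|Q_{01}Q_{23}|&\le2|Q_{01}|^2+2|Q_{23}|^2,\\
2w|Q_{02}|^2+4\theta'|Q_{02}Q_{13}|&\le2|Q_{02}|^2+2|Q_{13}|^2,\\
4|Q_{03}Q_{12}|&\le2|Q_{03}|^2+2|Q_{12}|^2 .
\end{aligned}\tag{14}$$
Adding these gives $|N|+2w|A|+2w'|A'|\le\|Q\|^2$. By Lemma 3, the right side may be replaced by $\delta_2$.

Since $|N|\ge|E|-\frac23(w|G|+w'|G'|)$, Eq. (13) now yields
$$\delta_2\ge|E|+\tfrac12(wt_4+w't_3).$$
Maximizing over $w,w'$ proves the lemma. ∎

*Proof of Theorem 1.* Sum Eq. (12) over $j$. By Eq. (9), $\sum_j|E(Q^{(j)})|\ge2|H|^2$. Equation (11) then gives $R\ge F$.

The second inequality in Eq. (3) is homogeneous and symmetric, so we may assume $t_2=1\ge t_3,t_4$. Put $y_l=t_l^{3/2}$ and fix $y_3+y_4$. On $[0,1]$ the function $y^{4/3}$ is convex. So is $\sqrt{1+y^{4/3}}$, whose second derivative has the sign of $1-y^{4/3}$. Hence $F$ is smallest when $t_3=t_4=x$.

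In that case $F=r+x/\sqrt2$, where $r=\sqrt{1+x^2}\ge1+\frac25x^2$. Thus
$$F^3=r\big(1+\tfrac52x^2\big)+\tfrac3{\sqrt2}x+\tfrac7{2\sqrt2}x^3\ \ge\ 1+2x+\tfrac{29}{10}x^2+\tfrac{12}5x^3+x^4,$$
and so
$$F^3-(1+2x^{3/2})^2\ge2x(1-\sqrt x)^2+x^2\big(x^2-\tfrac85x+\tfrac9{10}\big)\ge0 .$$
This is the second inequality.

Finally, $R\le1$ implies $\sum_lt_l^{3/2}\le1$, which gives the third inequality. ∎

### C. Changing the convex roof: a counterexample

The second proposal of Ref. [4] is
$$R\ge\sum_{2\le j<k\le4}\tau^{(3)}_{[q]}(\rho_{1jk}). \tag{15}$$
Random sampling there suggested that it holds for $q\gtrsim2.42$, and $q=4$ was put forward as the preferred choice.

**Theorem 2.** Equation (15) is false for every $q\ge2$. It is violated by the state (5) whenever $0<a=b<1/(12q)$.

*Proof.* The vectors $\Psi_{\cdot\cdot\cdot0}$ and $\Psi_{\cdot\cdot\cdot1}$ are orthogonal. Their squared norms are $p=1-3a^2$ and $1-p$. Let $t=16ga^3$, as in Eq. (6).

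The decomposition element labeled by $e_i=(u_i,v_i)$ has probability $p_i=p|u_i|^2+(1-p)|v_i|^2$. Its three-tangle is $t\,x_i^2/p^2$, where $x_i=p|u_i|^2/p_i\in[0,1]$. Since $x_i^{2/q}\ge x_i$,
$$\sum_ip_i\,(t\,x_i^2/p^2)^{1/q}\ \ge\ (t/p^2)^{1/q}\sum_ip_ix_i=(t/p^2)^{1/q}\,p .$$
The spectral decomposition attains equality, so $\tau^{(3)}_{[q]}=t\,p^{q-2}$ exactly.

We have $g>2a$, and Eq. (6) gives $R=48ga^3-12a^4$. Using $1-p^{q-2}\le1-p^q\le3qa^2$, we find
$$R-3\tau^{(3)}_{[q]}=12a^3\big[4g(1-p^{q-2})-a\big]\le12a^4(12qa-1)<0 .\qquad∎$$

The unweighted inequality fails here at order $a^4$, while changing $q$ gains only a term of order $a^5$. For $q=4$ and $a=1/50$, the exact expression is about $-1.0\times10^{-6}$. Violations this small can easily escape random sampling.

### D. The best linear weight

**Theorem 3.** Every pure four-qubit state satisfies
$$\tfrac{\sqrt3}2(t_2+t_3+t_4)\le\min\big\{\tau^{(1)}-|H|^2,\ R+2|H|^2\big\}. \tag{16}$$
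Moreover, $R\ge\frac{\sqrt3}2(t_2+t_3+t_4)$ whenever $H=0$ or at most one $C_j$ is nonzero. The state $\Psi_*$ attains equality in all these bounds.

*Proof.* Use the bases chosen in Lemma 4, and put $X=\frac{\sqrt3}4(t_3+t_4)$. We claim that
$$X\le\|Q\|^2-|H|^2\qquad\text{and}\qquad X\le\delta_2 . \tag{17}$$
Note that $|H|^2+|\beta|^2=2|Q_{03}|^2+2|Q_{12}|^2$.

Suppose first that one quartic, say $f$, is in case (i) of Lemma 2. Then $X\le|A|+\sqrt3|A'|$. The first three lines of Eq. (14), with $w=\frac12$ and $w'=\frac{\sqrt3}2$, bound this by $\|Q\|^2-|H|^2$. Lemma 3 then bounds it by $\delta_2$.

Otherwise both quartics are in case (ii), and
$$X\le\Phi:=\sqrt3\big(|A|+|A'|\big)-|K|-\tfrac{\sqrt3}2\big(|Z|+|Z'|\big),$$
where
$$K=\tfrac12(G+G')=Q_{00}Q_{33}+Q_{11}Q_{22}+Q_{01}Q_{23}+Q_{02}Q_{13}-\beta^2$$
is a minor form. We will use the elementary inequality
$$\sqrt3\,\xi^2+\xi\eta+\tfrac{\sqrt3}2\eta^2\le2\xi^2+2\eta^2, \tag{18}$$
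which holds for real $\xi,\eta$ because $4(2-\sqrt3)(2-\frac{\sqrt3}2)>1$.

Write $d_m=|Q_{mm}|$ and $S=d_1+d_2$. The triangle inequality gives
$$|K|\ge d_1d_2-d_0d_3-|Q_{01}Q_{23}|-|Q_{02}Q_{13}|-|\beta|^2,$$
$$|Z|+|Z'|\ge d_3S-|Q_{13}|^2-|Q_{23}|^2,$$
$$|A|+|A'|\le d_0S+|Q_{01}|^2+|Q_{02}|^2 .$$
Apply Eq. (18) to the pairs $(|Q_{01}|,|Q_{23}|)$ and $(|Q_{02}|,|Q_{13}|)$. With $D=d_0-\frac{\sqrt3}2S$, we obtain
$$\begin{aligned}\|Q\|^2-|H|^2-\Phi&\ge\sum_md_m^2-\sqrt3\,d_0S+d_1d_2-d_0d_3+\tfrac{\sqrt3}2d_3S\\&=D^2-Dd_3+d_3^2+\tfrac14(d_1-d_2)^2\ \ge\ 0 .\end{aligned}$$
This holds for every symmetric $Q$. It proves the first claim in Eq. (17) and condition (a) of Lemma 3.

For condition (b), put $\pi_{mn}=x_my_n-x_ny_m$, so that $\sum_{m<n}|\pi_{mn}|^2=1$. At $Q=xx^T+yy^T$ we have
$$A=\pi_{02}^2,\quad A'=\pi_{01}^2,\quad Z=\pi_{13}^2,\quad Z'=\pi_{23}^2,$$
$$K=\pi_{03}^2+\pi_{12}^2+\pi_{01}\pi_{23}+\pi_{02}\pi_{13}.$$
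Equation (18) gives (b), and Lemma 3 gives the second claim in Eq. (17).

The same claims hold for $Q^{(3)}$ and $Q^{(4)}$, and the three quantities $X$ sum to $\frac{\sqrt3}2\sum_lt_l$. Equation (16) follows from Eqs. (9) and (11).

If two concurrences vanish, then $\delta_j\ge X+|H|^2$ for those two pairs and $\delta_j\ge X$ for the third. Equation (11) then gives the bound on $R$. Equality for $\Psi_*$ follows from Eq. (7) and $H=0$. ∎

### E. Discussion

Theorem 1 extends to mixed states if $\tau^{(1)}$ is replaced by its convex roof. Indeed, $C_j^2$ and $t_l$ are convex in the state, and $F$ is convex and increasing in the $t_l$.

It also constrains larger systems. Osborne and Verstraete [2] proved that the convex-roof one-tangle satisfies $\tau_{1|mB}\ge C_m^2+\tau_{1|B}$ for a qubit $m$ and a block $B$ of further qubits. Removing qubits one at a time, as in Ref. [7], gives
$$\tau^{(1)}\ge\sum_{m=2}^nC_m^2+F\big(\tau^{(3)}_{1|j|k},\tau^{(3)}_{1|j|l},\tau^{(3)}_{1|k|l}\big)$$
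for any $n$-qubit state and any three distinct partners $j,k,l$.

The full hierarchy of Ref. [3] behaves differently. It defines the pure-state residual $\tau^{(n)}$ recursively, by subtracting $[\tau^{(m)}]^{\mu_m}$ from the CKW residual for every set of $m$ qubits that contains qubit 1, where $3\le m<n$. Mixed states are treated as in Eq. (2) with $q=2$. The conjecture is that $\tau^{(n)}\ge0$. **No positive exponents $\mu_m$ independent of $n$ make this true for all $n$.**

To see this, suppose such exponents exist. Equation (8) forces $\mu_3>1$. Take a pure three-qubit state with three-tangle $t\in(0,1)$, and append $k\ge2$ qubits in the state $|0\rangle$. The CKW residual is still $t$, and the set $\{1,2,3\}$ contributes $t^{\mu_3}$. Each of the $k$ sets $\{1,2,3,i\}$ has $\tau^{(4)}=\Delta:=t-t^{\mu_3}>0$. All other subtracted terms are nonnegative, so
$$\tau^{(k+3)}\le\Delta-k\Delta^{\mu_4}.$$
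This is negative for large $k$, a contradiction.

For the choice $\mu_m=m/2$ of Ref. [3], take $t=4/9$. Then $\Delta=4/27$ and $k=7$ suffices, so the hierarchy fails for some $n\le10$.

## III. Conclusions

Strong monogamy holds for all four-qubit states with the exponent conjectured in Ref. [3], and in the stronger homogeneous form (3). The modification of the convex roof proposed in Ref. [4] fails for every $q\ge2$. The three-tangles also obey the sharp bound $t_2+t_3+t_4\le(2/\sqrt3)\,\tau^{(1)}$.

We have not determined the optimal constants for general states. The smallest valid exponent $\mu$ in Eq. (1) lies between $2.30$ and $3$. The largest $\kappa$ for which $R\ge\kappa\sum_lt_l$ always holds lies between $1/\sqrt2$ and $\sqrt3/2$. Theorem 3 attains the upper value on two classes of states, and we conjecture that $\kappa=\sqrt3/2$ in general.
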